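# Unknotting balls for arbitrary spatial graphs, and the subgroup problem for topological symmetry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Mellor and Naimi proved that a locally knotted edge of a 3-connected graph in $S^3$ has an unknotting ball that is unique up to isotopy. We give necessary and sufficient conditions for existence and for uniqueness, for any finite graph in any compact orientable 3-manifold. We also settle the question to which they applied their theorem. For 3-connected graphs, every subgroup of an orientation-preserving topological symmetry group is the symmetry group of a re-embedding, with exactly three exceptions.

## 1. Introduction

All embeddings are tame. Let $\Gamma$ be a finite graph in the interior of a compact, connected, oriented 3-manifold $M$. Loops, multiple edges and several components are allowed. *Isotopy* means ambient isotopy of $(M,\Gamma)$ fixing the vertices.

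Let $e$ be an open edge. An *$e$-ball* is a ball $B\subset\operatorname{int}M$ that meets $\Gamma$ in a single properly embedded subarc of $e$. Write $K(B)$ for the knot type of this arc. The edge is *locally knotted* if some $K(B)$ is nontrivial. Replacing the arc by an unknotted arc in $B$ gives a graph $\Gamma_B$ with an edge $e_B$. We call $B$ an *unknotting ball* if $e_B$ is not locally knotted.

A sphere is *once-* or *twice-punctured at $e$* if it meets $\Gamma$ transversely in exactly one or two points, all on $e$.

A *3-connected* graph is simple, has at least four vertices, and stays connected when at most two vertices are deleted. For an embedding $\Gamma\subset S^3$ of such a graph $\gamma$, let $\mathrm{TSG}_+(\Gamma)\le\operatorname{Aut}\gamma$ be the group induced by orientation-preserving homeomorphisms of $(S^3,\Gamma)$. A *dart* is an oriented edge. An edge is *$H$-free* if no nontrivial element of $H$ fixes both of its endpoints.

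### Previous results

For 3-connected $\Gamma\subset S^3$, Flapan, Mellor and Naimi [FMN] proved the following.

* **Theorem 1.** Every locally knotted edge $e$ has an unknotting ball, unique up to isotopy. It can be chosen to contain any given disjoint balls for local knots of $e$.
* **Knot Addition Lemma** (applied to all edge orbits). If $H\le \mathrm{TSG}_+(\Gamma)$, there is a re-embedding $\Gamma'$ such that $\mathrm{TSG}_+(\Gamma')$ contains $H$ and has the same orbits on darts as $H$.
* **Subgroup Corollary.** If some edge is $\mathrm{TSG}_+(\Gamma)$-free, then every $H\le\mathrm{TSG}_+(\Gamma)$ equals $\mathrm{TSG}_+(\Gamma')$ for some re-embedding $\Gamma'$.

Their Subgroup Theorem is a more technical sufficient condition for the last conclusion.

To my knowledge these are still the best general results on both questions. The decomposition theorems of Suzuki [Su], Hog-Angeloni–Matveev [HM] and Friedl–Munser–Quintanilha–Santos Rego [FMQS] cover more graphs, but they give uniqueness of the factors, not of the balls up to isotopy. See the introduction of [BPW] for a recent account. Recent classifications of symmetry groups, such as [A+], use the Subgroup Corollary where it applies and case-by-case constructions elsewhere.

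### New results

**Theorem A.** *Let $e$ be a locally knotted edge of any finite graph $\Gamma\subset M$.*

1. *The edge $e$ has an unknotting ball if and only if there is no once-punctured sphere at $e$. In that case, any finitely many disjoint $e$-balls lie in an unknotting ball.*
2. *Suppose an unknotting ball exists. It is unique up to isotopy if and only if every twice-punctured sphere at $e$ bounds an $e$-ball. In that case, every $e$-ball can be isotoped into it.*

**Corollary.** *The conclusions of [FMN, Theorem 1] hold for every edge that lies on a cycle of a connected graph in $S^3$. They also hold for such an edge in any irreducible $M$, provided $\Gamma\setminus e$ is not contained in a ball.*

*Proof.* Every sphere separates, so none meets a cycle exactly once. Since $\Gamma$ is connected, one side of a twice-punctured sphere meets $\Gamma$ only in the subarc of $e$ between the punctures. The hypotheses make that side a ball. ∎

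Connectedness cannot be dropped, even for nonsplit graphs. Let $\Gamma$ consist of a trefoil loop $e$ and a small meridian circle. A twice-punctured sphere enclosing the circle bounds no $e$-ball, so uniqueness fails.

For the second result, regard $S^3$ as the unit quaternions and write $[a,b]\in SO(4)$ for $x\mapsto axb^{-1}$. Let $Q_8\subset \mathsf T^*\subset\mathsf O^*$ be the quaternion, binary tetrahedral and binary octahedral groups. Joining nearest neighbours in $Q_8$, and in $\mathsf O^*$, by shortest arcs gives 6-valent graphs $\Omega_8\cong K_{2,2,2,2}$ and $\Omega_{48}$. Call a pair $(\gamma,H)$ *exceptional* if it is isomorphic, as a graph with a group of automorphisms, to one of the following.

| Graph | Group | Order |
|---|---|---|
| $\Omega_8$ | $\{[a,b]: a,b\in\mathsf T^*,\ ab^{-1}\in Q_8\}$ | 96 |
| $\Omega_{48}$ | $[\mathsf T^*,\mathsf T^*]$ | 288 |
| $\Omega_{48}$ | $[\mathsf O^*,\mathsf T^*]$ | 576 |

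Here $[A,B]$ means $\{[a,b]:a\in A,\ b\in B\}$.

**Theorem B.** *Let $\Gamma\subset S^3$ be an embedding of a 3-connected graph $\gamma$, and let $H\le\mathrm{TSG}_+(\Gamma)$. Then $H=\mathrm{TSG}_+(\Gamma')$ for some embedding $\Gamma'$ of $\gamma$ if and only if $(\gamma,H)$ is not exceptional. All three exceptions occur.*

Thus the hypothesis of the Subgroup Corollary can be deleted for all but exactly two 3-connected graphs. The main tool is the following rigidity theorem.

**Theorem C.** *Let $\Gamma\subset S^3$ be 3-connected, let $H\le \mathrm{TSG}_+(\Gamma)$, and suppose that no edge is $H$-free.*

1. *There is an embedding $\Omega$ with geodesic edges, on which $H$ acts as a subgroup of $SO(4)$, such that $\Gamma$ is obtained from $\Omega$ by tying local knots. The oriented knot $K_d$ tied along a dart $d$ depends only on the $H$-orbit of $d$.*
2. *For each incompressible torus $T\subset S^3\setminus\Gamma$, the image of $H_1(T)$ in $H_1(S^3\setminus \Gamma)$ consists of multiples of the meridian of a single edge.*

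We use without comment the loop theorem, prime decomposition, Haken finiteness and the Poincaré conjecture.

## 2. Proof of Theorem A

### 2.1. Preliminaries

Put $W=M\setminus\Gamma$. Let $X$ be the compact exterior of $\Gamma$, and $\mu$ a meridian of $e$. If there is a once-punctured sphere at $e$, then $\mu=1$ in $\pi_1X$. Otherwise $\mu$ has infinite order, by the loop theorem.

For an $e$-ball $B$ we have $X=X_B\cup_A E$. Here $X_B$ is a copy of the exterior of $\Gamma_B$, $E$ is the exterior of $K(B)$, and $A$ is a meridional annulus. So $\mu$ has infinite order in $\pi_1X$ if and only if it does in $\pi_1X_B$. In that case
$$\pi_1X=\pi_1X_B*_{\langle\mu\rangle}\pi_1E.\tag{1}$$

If $B\subset\operatorname{int}C$ are $e$-balls, then $K(C)=K(B)\#J$, where $J$ is the knot type of $C$ as an $e_B$-ball. In $(M,\Gamma_B)$, the ball $B$ is a regular neighbourhood of a point of $e_B$, so every $e_B$-ball can be isotoped to contain it. Uniqueness of regular neighbourhoods now gives:

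**(N)** $B$ is an unknotting ball if and only if $J$ is trivial for every such $C$. When $J$ is trivial, the region between $B$ and $C$ is a product $(S^2,\text{two points})\times I$.

We also use the following operation. Let $c$ be an unknot in a ball, and $Y$ a knot exterior. To *splice in $Y$ along $c$*, replace a tubular neighbourhood $N(c)$ by $Y$, gluing the meridian of $Y$ to the longitude of $c$ and the longitude to the meridian. The ball remains a ball, because the same operation on an unknot in $S^3$ is the meridional filling of $Y$.

### 2.2. Existence

Suppose there is a once-punctured sphere at $e$. By §2.1 there is also one at $e_B$, for every $e$-ball $B$. By the light bulb trick, tying a local knot in the arc $\{p\}\times I\subset S^2\times I$ does not change the pair. So $e_B$ is locally knotted, and there is no unknotting ball.

Suppose there is no such sphere. We bound the number $n$ of prime factors of $K(B)$ independently of $B$.

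Let $X_1$ be the prime summand of $X_B$ containing $A$. It has boundary, so it is irreducible. Since $A$ is incompressible, $X_1\cup_AE$ is irreducible. It is therefore homeomorphic to one of the finitely many prime summands of $X$. It contains $n$ disjoint, pairwise nonparallel incompressible tori, namely the boundaries of disjoint copies of the exteriors of the prime factors. Haken finiteness bounds $n$.

Given disjoint $e$-balls, join consecutive ones by thin tubes along $e$ to form one $e$-ball. Among the $e$-balls containing it, take one with the most prime factors. By (N) it is an unknotting ball. This proves part 1.

### 2.3. The condition implies uniqueness

Fix an unknotting ball $B$, and consider three statements.

* **(U)** Every unknotting ball is isotopic to $B$.
* **(S)** Every twice-punctured sphere at $e$ bounds an $e$-ball.
* **(S′)** $W$ is irreducible, and every twice-punctured sphere at $e$ that misses $B$ and has $B\cap e$ between its punctures bounds an $e$-ball.

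We show that (S) implies (S′), that (S′) implies (S) and (U), and, in §2.4, that (U) implies (S′).

**(S) implies (S′).** Let $\Sigma\subset W$ be a sphere. Join it by an arc in $W$ to a small $e$-ball, and let $N$ be a regular neighbourhood of the union. One component of $\partial N$ is twice-punctured, so it bounds an $e$-ball $C$. We have $C\cap\Gamma=N\cap\Gamma$, and hence $N\subset C$. The other component of $\partial N$ is parallel to $\Sigma$ and bounds a ball in $C\setminus\operatorname{int}N\subset W$. So $W$ is irreducible.

**(S′) implies (S) and (U).** We show that every twice-punctured sphere $S$ can be isotoped into $\operatorname{int}B$. It then bounds an $e$-ball there, which gives (S). An $e$-ball is determined by its boundary, so every $e$-ball can be isotoped into $\operatorname{int}B$. For another unknotting ball, (N) then gives (U).

Slide the punctures of $S$ into $\operatorname{int}B$. Subject to this, make $S$ transverse to $\partial B$ with the fewest intersection circles.

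Since $\mu\neq1$, each circle separates the punctures on both spheres or on neither. Circles of the second kind can be removed by the usual innermost disc argument, because $W$ is irreducible. So there are none.

If any circles remain, some component $F$ of $S\setminus\operatorname{int}B$ is an unpunctured annulus. Its boundary bounds a meridional annulus $R\subset\partial B$. Apply (S′) to a slightly shrunken copy of $B$. It shows that $(\partial B\setminus R)\cup F$ bounds an $e$-ball $C$. Since $C\cap e=B\cap e$, we have $C=B\cup_RV$, where $V\subset W$ and $\partial V=F\cup R$.

By (N), the inclusion
$$\pi_1(B\setminus e)\longrightarrow\pi_1(C\setminus e)=\pi_1(B\setminus e)*_{\pi_1R}\pi_1V$$
is an isomorphism. Hence so is $\pi_1R\to\pi_1V$. As $V$ lies in a ball and has torus boundary, it is a solid torus, and $F$ is parallel to $R$ through it. Pushing $V$ into $B$ reduces the number of circles, a contradiction.

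### 2.4. Uniqueness implies the condition

We use two invariants of an $e$-ball $C$. Fix a thin tube $U$ around $e$ and a base point in $U\setminus e$. Define
$$\pi(C)=\operatorname{im}\big(\pi_1(C\setminus e)\to\pi_1W\big),\qquad 
\sigma(C)=\operatorname{im}\big(\pi_2(W\setminus C)\to\pi_2W\big).$$
For $\pi(C)$, use a base point very near $C\cap e$. For $\sigma(C)$, use one very near the initial segment of $e\setminus C$. Join each to the fixed base point within $U\setminus e$.

The only ambiguity is the action of a power of $\mu$, which preserves both subgroups. An isotopy keeps points sufficiently near a given point of $e$ inside $U$. So these subgroups themselves, and not just their conjugacy classes, are isotopy invariants.

Assume (U). Since $e$ is locally knotted, $K(B)$ is nontrivial, so $\pi(B)=\pi_1E$ is not cyclic.

**Step 1: $X_B$ is irreducible, and hence so is $W$.**

Otherwise some embedded sphere $\Sigma\subset W\setminus B$ is nonzero in $\pi_2(W\setminus B)$. The universal cover of $X$ is a tree of copies of the universal covers of $X_B$ and $E$, glued along contractible strips. Since $E$ is aspherical, Mayer–Vietoris gives
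$$\pi_2W=\bigoplus_{g\in\pi_1X/\pi_1X_B}g\cdot\sigma(B),\qquad\sigma(B)\cong\pi_2(W\setminus B).$$

Choose $a\in\pi(B)\setminus\langle\mu\rangle$. By (1), $a\notin\pi_1X_B$. Cut along $\Sigma$, cap one side with a ball, drag that ball around $a$, remove it and reglue. This defines a slide homeomorphism $\phi$ of $M$. It is the identity near $\Gamma$, and $\phi_*[\Sigma]=a^{\pm1}\cdot[\Sigma]$.

This class lies in $\sigma(\phi B)$ but not in $\sigma(B)$. So $\phi B$ is an unknotting ball that is not isotopic to $B$, a contradiction.

**Step 2: every twice-punctured sphere $S$ at $e_B$ in $(M,\Gamma_B)$ bounds an $e_B$-ball.**

This will give (S′). Indeed, if $S$ misses $B$ and has $B\cap e$ between its punctures, then that ball contains $B$, and so it is an $e$-ball.

Regard $X_B$ as the exterior of $\Gamma_B$. Let $F$ be the annulus $S\cap X_B$, with core $m$. Let $P\subset\partial X_B$ be the annulus running along $e_B$ between the punctures. The closed surface $T=F\cup P$ has fundamental group generated by $\mu$ and a loop $g$ that crosses $F$ once and returns along $P$.

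The curve $m$ cuts $S$ into two once-punctured discs $D_1,D_2$. Splice in a copy $Y$ of $E$ along $m$. A regular neighbourhood of $D_i\cup N(m)$ is an unknotted $e_B$-ball, and the splice turns it into a ball $B_i$ whose arc has exterior $Y$. Choose the gluing so that $K(B_1)=K(B)$ as oriented knots.

The new pair is then homeomorphic to $(M,\Gamma)$. Both $B_1$ and $B_2$ are unknotting balls, since untying either gives back $(M,\Gamma_B)$.

The group $\pi(B_i)$ is $\pi_1Y$, joined to the base point along $D_i$. Hence $\pi(B_2)=w\pi(B_1)w^{-1}$, where $w$ runs to $Y$ along $D_2$ and returns along $D_1$. By (U), $w$ normalizes $\pi(B_1)$.

A noncyclic vertex group of the amalgam (1) fixes exactly one vertex of the Bass–Serre tree, so it is its own normalizer. Therefore $w\in\pi(B_1)$.

The standard map $Y\to N(m)$ that is the identity on the boundary induces a homomorphism $\pi_1X\to\pi_1X_B$. It sends $\pi(B_1)$ to $\langle\mu\rangle$, and it sends $w$ to $g^{\pm1}$ up to powers of $\mu$. So the image of $\pi_1T$ in $\pi_1X_B$ is $\langle\mu\rangle\cong\mathbb Z$.

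If $T$ were a Klein bottle, we would have $g\mu g^{-1}=\mu^{-1}$, which is now impossible. So $T$ is a torus. Pushed into the interior of $X_B$, it is compressible, and it does not lie in a ball because $\mu\ne1$. Since $X_B$ is irreducible, $T$ bounds a solid torus $V\subset X_B$.

The map $\pi_1T\to\pi_1V$ is onto, so $\pi_1V$ maps isomorphically onto $\langle\mu\rangle$. Thus $P$ is longitudinal on $V$. Attaching to $V$ the piece of the edge neighbourhood enclosed by $P$ gives an $e_B$-ball bounded by $S$. This proves Theorem A. ∎

## 3. A geometric model

The construction in this section is due to Flapan, Naimi, Pommersheim and Tamvakis [FNPT]. We go through it because we need to keep track of the pieces it discards. It uses the following known results.

**(G1) Decomposition and hyperbolization** ([JS], [Jo], [Th]; see [FNPT] for this form). Let $X$ be compact, orientable and irreducible, with nonempty boundary. Let $P\subset\partial X$ be a union of disjoint incompressible annuli, with $\Sigma=\overline{\partial X\setminus P}$ incompressible. There is a family $\tau$ of disjoint incompressible tori and annuli, with $\partial\tau\subset\Sigma$, that is canonical up to isotopy of $(X,P)$. Each piece $Z$ of $X$ cut along $\tau$, with $P_Z=Z\cap(P\cup\tau)$, is of one of three kinds:

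* Seifert fibred;
* an $I$-bundle with vertical boundary $P_Z$;
* *hyperbolic*, meaning that $Z\setminus P_Z$ has a complete finite-volume hyperbolic metric with geodesic boundary.

**(G2) Hyperbolic pieces.** In a hyperbolic piece:

* every component of $Z\cap\Sigma$ has negative Euler characteristic;
* $P_Z$ is $\pi_1$-injective, and every $\pi_1$-injective map of an annulus with boundary in $P_Z$ is homotopic rel boundary into $P_Z$;
* every $\mathbb Z^2\le\pi_1Z$ is conjugate into a torus of $P_Z$.

By Mostow–Prasad rigidity and Waldhausen's theorem, each homeomorphism of $(Z,P_Z)$ is isotopic to a unique isometry. The isometry group is finite. After truncating the cusps, it acts on $P_Z$ by Euclidean isometries.

**(G3) Disjoint knot exteriors** (Schubert; see [Bu, Proposition 2.1]). Disjoint nontrivial knot exteriors in $S^3$ lie in disjoint balls, each obtained from the exterior by attaching a meridional 2-handle. Hence, if we replace each exterior by a solid torus in which its longitude bounds a disc, we get $S^3$ again, and the cores form an unlink.

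**(G4) Linearization** (see [DL]). Every smooth finite group action on $S^3$ is conjugate to an orthogonal action.

Now let $\Gamma\subset S^3$ be 3-connected and $H\le\mathrm{TSG}_+(\Gamma)$. Build a regular neighbourhood $N$ of $\Gamma$ from balls $N(v)$ and 1-handles $N(e)$. Let $X$ be the exterior, and put $\Sigma_v=X\cap N(v)$, $P_e=X\cap N(e)$ and $P=\bigcup P_e$.

The manifold $X$ is irreducible, and $\partial X$ has genus at least 3. Each $P_e$ is incompressible because $e$ lies on a cycle. Each $\Sigma_v$ is incompressible because $v$ is not a cut vertex. So (G1) applies.

**Lemma 1.** *Each $F\in\tau$ cuts off a knot exterior $Y_F\subset X$, and is of one of three types.*

* *Torus type: $F=\partial Y_F$.*
* *Vertex type: $\partial Y_F=F\cup A_F$, with $A_F$ an annulus in some $\Sigma_v$.*
* *Edge type: $\partial Y_F=F\cup A_F$, with $A_F$ an annular neighbourhood of some $P_e$ in $\partial X$.*

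*In the last two cases, the core of $A_F$ is the meridian of $Y_F$.*

*Proof.* If $F$ is a torus, its side missing $\Gamma$ is not a solid torus, so it is a knot exterior.

Suppose $F$ is an annulus from $\Sigma_v$ to $\Sigma_w$, with $v\ne w$. Cone its boundary to $v$ and $w$. This gives a sphere meeting $\Gamma$ in $\{v,w\}$, with edges on both sides. By 3-connectedness one side contains no other vertex, so it contains only the edge $vw$. This gives $A_F$ of edge type.

Suppose $\partial F\subset\Sigma_v$. It cuts $\partial N(v)$ into two discs and an annulus $A_F$. In $S^3\setminus\operatorname{int}N(v)$, the annulus $F$ separates the discs from $A_F$. The connected set $\Gamma\setminus\operatorname{int}N(v)$ meets the discs, so it misses $A_F$. This gives vertex type.

In both annular cases, the core of $A_F$ bounds a disc in $N$. So the side of the torus $F\cup A_F$ containing $\Gamma$ is a solid torus with that core as meridian. The other side is $Y_F$. ∎

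The $Y_F$ are pairwise nested or disjoint, since two annuli $A_F$ cannot cover $\partial X$. Removing the maximal ones leaves a piece $Z$.

One component $\partial_0Z$ of $\partial Z$ is obtained from $\partial X$ by replacing the maximal $A_F$ by the corresponding $F$. It has genus at least 3, so $Z$ is not Seifert fibred. The surface $Z\cap\Sigma$ has at least four components, so $Z$ is not an $I$-bundle as in (G1). Hence $Z$ is hyperbolic.

Replace the maximal $Y_F$ by solid tori, as in (G3). This re-embeds $\Gamma$ as a graph $\Omega\subset S^3$. Let $L$ be the unlink formed by the cores of torus type.

The solid tori of vertex and edge type are collars $A_F\times I$. Absorb them into $N$. This gives a regular neighbourhood $N'$ of $\Omega$, with boundary $\partial_0Z$, made of balls $N'(v)$ and handles $N'(e)$. Each $Z\cap N'(e)$ is an annulus of $P_Z$. The remaining annuli of $P_Z$ are those of vertex type, and they lie in the spheres $\partial N'(v)$.

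**Lemma 2.** *After identifying the new manifold with the round $S^3$, the group $H$ acts on $(S^3,\Omega)$ as a subgroup of $SO(4)$. The action induces the given automorphisms, and preserves $Z$, $P_Z$, $L$ and the decomposition of $N'$.*

*Proof.* Since $\tau$ is canonical, each element of $H$ is induced by an orientation-preserving homeomorphism of $(X,P)$ that preserves $Z$. By (G2), the restrictions of all these homeomorphisms determine a finite group $\widehat H$ of isometries of $Z$. Its action on the components of $Z\cap\Sigma$ gives a surjection $\widehat H\to H$.

The group $\widehat H$ preserves the types of the components of $P_Z$, and the longitudinal slopes of the $Y_F$ on the tori. Extend its action over the solid tori around $L$, and over the handles $N'(e)$, by coning the closed Euclidean geodesics that bound meridian discs. Then extend it over the balls $N'(v)$ by coning. We may take $\Omega$ to be the resulting invariant spine of $N'$.

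The action is smoothable, since finite smooth actions on $S^2$ are conjugate to linear ones. By (G4) we may take it to be orthogonal.

An element of the kernel of $\widehat H\to H$ has finite order and preserves every dart, so it fixes $\Omega$ pointwise. A nontrivial element of $SO(4)$ fixes at most a great circle. So the kernel is trivial. ∎

## 4. Proof of Theorem C

Suppose no edge is $H$-free. Then every edge of $\Omega$ lies on the axis of a nontrivial rotation in $H$, so it is geodesic. Each vertex stabilizer $H_v$ is noncyclic, because at least three directions at $v$ have nontrivial stabilizers.

We use the fact that a finite group acting faithfully on a disc is conjugate to a subgroup of $O(2)$. So the disc has a *centre* such that no other point is fixed by a nontrivial orientation-preserving element, and no other point has a noncyclic stabilizer.

**Claim 1. $P_Z$ has no annulus of vertex type.**

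Otherwise the middle circles of these annuli form a nonempty $H_v$-invariant family on some sphere $\partial N'(v)$. Let $\Delta$ be a complementary region that is a disc.

Each point of $\Delta\cap\Omega$ is fixed by a nontrivial element of $H_v$. This element preserves $\Delta$ and its orientation. So $\Delta$ meets $\Omega$ in at most one point. The component of $Z\cap\Sigma$ inside $\Delta$ is then a disc or an annulus, contrary to (G2).

**Claim 2. $L$ is empty.**

Otherwise the exterior of the unlink $L$ has compressible boundary. By the equivariant loop theorem [MY], it has a smooth compressing disc $D$ such that each $hD$, $h\in H$, is equal to $D$ or disjoint from it. The stabilizer $H_D$ acts faithfully on $D$, and contains the stabilizer of every point of $D$.

Let $x\in D\cap\Omega$. Let $f$ be any closed edge containing $x$, and let $h\neq1$ fix $f$ pointwise. Then $h\in H_D$.

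Suppose $h$ acts on $D$ as a reflection. Its axis then meets $D$ in an arc through $x$, with endpoints on $\partial N(L)$. The edge $f$ lies on the same axis and misses $N(L)$, so it is contained in this arc. Its two endpoints are then distinct points of $D$ with noncyclic stabilizers, which is impossible.

So $h$ rotates $D$, the point $x$ is the centre, and $f$ is normal to $D$ at $x$. At most two edges can be normal to $D$ at one point, so $x$ is not a vertex.

Thus $D$ meets $\Omega$ in at most one point, transversely and inside an edge. The complement of $\Omega$ in the exterior of $L$ deformation retracts to $Z$. Hence $\partial D$, an essential curve on a torus of $P_Z$, is either null-homotopic in $Z$ or homotopic into an annulus of $P_Z$. Both contradict (G2). This proves the claim.

**Conclusion.** We now have $X=Z\cup\bigcup_eY_e$, with at most one maximal knot exterior $Y_e$ for each edge, and all of edge type. The ball $Y_e\cup N(e)$ is an $e$-ball, and $\Omega$ was obtained by untying these balls.

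Let $K_d$ be the oriented knot type along a dart $d$ of $e$, taken to be trivial if there is no $Y_e$. The homeomorphisms used in Lemma 2 permute the $Y_e$, respecting orientations and the meridians of darts. So $K_{hd}=K_d$ for all $h\in H$. This proves part 1.

For part 2, isotope $T$ into $X$ so that it meets the annuli $Z\cap Y_e$ in essential circles only. Since $P_Z$ has no tori, $T\not\subset Z$. So the components of $T\cap Z$ are annuli, and by (G2) each is homotopic rel boundary into $P_Z$. Therefore $T$ is homotopic into a single $Y_e$. The group $H_1(Y_e)$ is generated by the meridian of $e$. ∎

## 5. The exceptional pairs

Call $(\gamma,H)$ *tetrahedral* if $\gamma$ is 6-valent and every vertex stabilizer $H_v$ is isomorphic to $A_4$ and transitive on the edges at $v$.

The neighbours of a vertex $x$ of $\Omega_8$ or $\Omega_{48}$ are
$$x\exp(\pm tu),\qquad u\in\{i,j,k\},$$
with $t=\pi/2$ or $t=\pi/4$ respectively. The edges do not cross, since a crossing would give two vertices at distance less than $t$. The graphs are connected, since the elements $\exp(tu)$ generate $Q_8$ and $\mathsf O^*$ respectively.

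In each of the three listed groups, the stabilizer of a vertex $x$ is
$$\{[xbx^{-1},b]:b\in\mathsf T^*\}\cong A_4.\tag{2}$$
It is transitive on the six neighbours. So the exceptional pairs are tetrahedral.

In particular both graphs are edge-transitive. The connectivity of a connected edge-transitive simple graph equals its minimum valence [Wa], so both are 6-connected. Hence all three pairs satisfy the hypotheses of Theorem B.

**Lemma 3.** *Let a finite group $H\le SO(4)$ preserve a connected simple graph $\Omega\subset S^3$, and suppose $(\Omega,H)$ is tetrahedral. Then, up to an isometry of $S^3$, it is one of the three listed pairs. Moreover, some $r\in SO(4)$ preserves $\Omega$ and every $H$-orbit of darts, and induces an automorphism that is not in $H$.*

*Proof.* Dart stabilizers have order 2. So the edges are geodesic, and at each vertex $v$ they run along the three half-turn axes of $H_v$.

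Let $\lambda,\rho:SO(4)\to SO(3)=S^3/\pm1$ send $[a,b]$ to $\pm a$ and $\pm b$ respectively. Both are injective on point stabilizers. Let $\mathsf T\subset\mathsf O$ be the images in $SO(3)$ of $\mathsf T^*\subset\mathsf O^*$. The normalizer of $\mathsf T$ in $SO(3)$ is $\mathsf O$.

Conjugate so that $1$ is a vertex and $H_1=\{[b,b]:b\in\mathsf T^*\}$. The finite groups $\lambda(H)$ and $\rho(H)$ contain $\mathsf T$, so each is isomorphic to $A_4$, $S_4$ or $A_5$. In each of these groups, an involution lies in at most one subgroup isomorphic to $A_4$.

The stabilizers of adjacent vertices share an involution. By connectedness,
$$\lambda(H_x)=\rho(H_x)=\mathsf T\quad\text{for every vertex }x.$$
Thus $H_x$ is the group (2), and $x$ normalizes $\mathsf T^*$, so $x\in\mathsf O^*$. Since $H$ permutes the $H_x$ by conjugation, we also get $H\le[\mathsf O^*,\mathsf O^*]$.

*The graph.* By (2), the edges at $x$ run along the circles $x\exp(\mathbb Ru)$, $u\in\{i,j,k\}$. Local transitivity and connectedness show that all edges have the same length $t$. The circle $\exp(\mathbb Ri)$ is a cycle of $\Omega$ with $n\ge3$ edges, and $t=2\pi/n$. Since $\exp(ti)\in\mathsf O^*$, the number $n$ divides 8. So $\Omega$ is $\Omega_8$ or $\Omega_{48}$.

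*The group.* Let $H^0\le H$ be generated by the vertex stabilizers. By (2) it depends only on $\Omega$. Two vertices joined by a path of even length lie in the same $H^0$-orbit.

The graph $\Omega_8$ contains triangles, so there $H^0$ is vertex-transitive. Hence $H=H^0$, and this must be the first listed group.

The graph $\Omega_{48}$ is bipartite, with parts $\mathsf T^*$ and $\mathsf O^*\setminus\mathsf T^*$. There $H^0\le[\mathsf T^*,\mathsf T^*]$, and $H^0$ has order at least $24\cdot12=288$. So equality holds.

Put $w=\exp(\pi i/4)$ and $r=[w,w]$. The quotient $[\mathsf O^*,\mathsf O^*]/H^0$ is $(\mathbb Z/2)^2$, and $r$ represents its diagonal element. Since $r$ fixes $1$ and has order 4, it is not in $H$. Therefore $H$ is $[\mathsf T^*,\mathsf T^*]$, $[\mathsf O^*,\mathsf T^*]$ or $[\mathsf T^*,\mathsf O^*]$. The isometry $x\mapsto x^{-1}$ preserves $\Omega_{48}$ and exchanges the last two.

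*The extra symmetry.* In every case $r$ preserves $Q_8$, $\mathsf T^*$ and $\mathsf O^*$. So it preserves $\Omega$ and each $H$-orbit of vertices. The $H$-orbit of a dart is determined by that of its initial vertex, so $r$ preserves each orbit of darts. Finally, $r$ fixes $1$ and permutes its neighbours with order 4, which no element of $H_1\cong A_4$ does. ∎

## 6. Proof of Theorem B

### 6.1. Exceptional pairs are not realized

Let $(\gamma,H)$ be exceptional, and let $\Gamma'$ be any embedding with $H\le\mathrm{TSG}_+(\Gamma')$. No edge is $H$-free. By Theorem C, $\Gamma'$ is obtained from an $H$-invariant geodesic embedding $\Omega$ by tying knots $K_d$ that depend only on the $H$-orbit of $d$.

Let $r$ be as in Lemma 3. Then $K_{rd}=K_d$ for every dart $d$. So $r(\Gamma')$ is $\Omega$ with the same knots tied along the same darts, and an ambient isotopy fixing the vertices carries it to $\Gamma'$. The automorphism induced by $r$ therefore lies in $\mathrm{TSG}_+(\Gamma')\setminus H$.

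### 6.2. Non-exceptional pairs with no $H$-free edge

By the Knot Addition Lemma, choose $\Gamma'$ so that $G=\mathrm{TSG}_+(\Gamma')$ contains $H$ and has the same orbits on darts, hence also on vertices. Then
$$k:=[G:H]=[G_d:H_d]=[G_v:H_v]$$
for all darts $d$ and vertices $v$.

Suppose $k>1$. Since $|H_d|\ge2$, every $|G_d|=k|H_d|$ is composite. Realize $G$ in $SO(4)$ by Lemma 2. At each vertex $v$, the group $G_v\le SO(3)$ then has at least three directions whose stabilizers have composite order.

A cyclic or dihedral group has at most two such directions. The tetrahedral and icosahedral groups have none. So $G_v$ is octahedral, and the edges at $v$ run in its six directions of order 4.

It follows that $k=2$, that $H_v\cong A_4$, and that $H_v$ is transitive on these six edges. By Lemma 3, $(\gamma,H)$ is exceptional, a contradiction. Hence $G=H$.

### 6.3. Pairs with an $H$-free edge

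We construct an embedding $\Gamma'$ with $H\le\mathrm{TSG}_+(\Gamma')$ that violates conclusion 2 of Theorem C. By that theorem, applied to the whole group $\mathrm{TSG}_+(\Gamma')$, some edge is then $\mathrm{TSG}_+(\Gamma')$-free. The Subgroup Corollary therefore realizes $H$.

Start with the $H$-invariant embedding $\Omega$ of Lemma 2.

There are two distinct $H$-free edges $e$ and $f$. If $|H|>2$, the orbit of a free edge has at least $|H|/2>1$ members. If $|H|\le2$, the edges that are not free lie on one circle, so each of the at least four vertices meets a free edge.

By 3-connectedness, there is a cycle $z_1$ through both $e$ and $f$, and a cycle $z_2$ through $e$ but not $f$.

Let $\mathcal A$ be the union of the axes of the rotations in $H$. The interior of a free edge meets $\mathcal A$ in at most one point. Choose interior points $x\in e\setminus\mathcal A$ and $y\in f\setminus\mathcal A$ in different $H$-orbits. By general position in the connected 3-manifold $(S^3\setminus\mathcal A)/H$, there is an arc from $x$ to $y$ whose interior misses $\Omega$ and whose $H$-translates are pairwise disjoint.

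Join small meridian discs at $x$ and $y$ by a thin band along this arc. We obtain a disc $D$ with pairwise disjoint translates. Adding a half-twist to the band if necessary, its boundary $c$ satisfies
$$|\operatorname{lk}(c,z_1)|=2,\qquad|\operatorname{lk}(c,z_2)|=1.$$

Splice in a trefoil exterior $Y$ along $c$, and equivariantly along every translate of $c$. These operations take place in disjoint balls, so the result is again $S^3$. It contains an embedding $\Gamma'$ of $\gamma$. The group $H$ still acts, preserving orientation, so $H\le\mathrm{TSG}_+(\Gamma')$.

The meridian $m$ of $Y$ bounds what is left of $D$. So $m$ has linking numbers $\pm2$ and $\pm1$ with the cycles $z_1$ and $z_2$ of $\Gamma'$.

The torus $\partial Y$ is incompressible in $Y$. On its other side it could compress only along $m$, which is nonzero in $H_1(S^3\setminus\Gamma')$. So it is incompressible in $S^3\setminus\Gamma'$.

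Finally, $n$ times the meridian of an edge has linking number $0$ or $\pm n$ with every cycle. So $m$ is not homologous to a multiple of the meridian of any edge. This violates conclusion 2 of Theorem C, as required, and completes the proof of Theorem B. ∎

## References

[A+] A. Álvarez, E. Flapan, M. Hunnell, J. Hutchens, E. Lawrence, P. Lewis, C. Price, R. Vanderpool, *Topological symmetry groups of the generalized Petersen graphs*, arXiv:2402.08820.

[BPW] G. Bellettini, M. Paolini, Y.-S. Wang, *On unique decomposition of knotted handlebodies*, arXiv:2502.00422.

[Bu] R. Budney, *JSJ-decompositions of knot and link complements in $S^3$*, Enseign. Math. 52 (2006); arXiv:math/0506523.

[DL] J. Dinkelbach, B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009).

[FMN] E. Flapan, B. Mellor, R. Naimi, *Spatial graphs with local knots*, Rev. Mat. Complut. 25 (2012), 493–510.

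[FMQS] S. Friedl, L. Munser, J. P. Quintanilha, Y. Santos Rego, *Canonical decompositions and algorithmic recognition of spatial graphs*, arXiv:2105.06905.

[FNPT] E. Flapan, R. Naimi, J. Pommersheim, H. Tamvakis, *Topological symmetry groups of graphs embedded in the 3-sphere*, Comment. Math. Helv. 80 (2005), 317–354.

[HM] C. Hog-Angeloni, S. Matveev, *Roots in 3-manifold topology*, arXiv:0904.1531.

[Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 220 (1979).

[MY] W. Meeks, S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981).

[Su] S. Suzuki, *A prime decomposition theorem for a graph in the 3-sphere*, in Topology and Computer Science, Kinokuniya, 1987.

[Th] W. Thurston, *Three-dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982).

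[Wa] M. Watkins, *Connectivity of transitive graphs*, J. Combin. Theory 8 (1970).
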